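# The Exact Boundary of the Coherent Phase in Globally Coupled Cubic Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ globally coupled cubic maps $f(x)=(1-a)x+ax^3$ with $2<a<7/2$, a range in which the local map can have two chaotic attractors. For every even $N$ we prove that almost every initial condition synchronizes if and only if the coupling satisfies $\epsilon\ge(2a-4)/(2a-1)$. Every initial condition synchronizes if and only if $\epsilon\ge(a-2)/(a-1)$. Both thresholds follow from a classification of all orbits. We also obtain the critical coupling of the symmetric two-cluster cycle for every partition. At its destruction the transient exponent is $1/2$, independently of the partition, under an explicit stability condition. For equal clusters this exponent refers to the mean transient.

## I. Introduction

Identical chaotic elements that interact through a mean field may synchronize or split into clusters. The standard model is Kaneko's globally coupled map [1],
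$$X_{t+1}(k)=(1-\epsilon)f(X_t(k))+\frac{\epsilon}{N}\sum_{l=1}^N f(X_t(l)),\qquad k=1,\dots,N, \tag{1}$$
with $N\ge2$ and $0<\epsilon<1$. We take
$$f(x)=(1-a)x+ax^3,\qquad x\in[-1,1],$$
the map used by Ishii et al. [2] to model associative memory. An orbit *synchronizes* if $\max_{k,l}|X_t(k)-X_t(l)|\to0$. The *coherent phase* is the set of parameters for which Lebesgue almost every initial condition in $[-1,1]^N$ synchronizes.

Jánosi and Gallas [3] found that, when local attractors coexist, the populations of their basins control the mean field. Carusela, Castellini and Romanelli [4] simulated Eq. (1) with $N=256$ and drew an approximate phase diagram. For $a=3.34$ and three populations $N_1$, they measured the coupling $\epsilon_c$ at which two clusters merge. They fitted the transient time by $((\epsilon-\epsilon_c)/\epsilon_c)^{-\beta}$, with $\beta$ between $0.52$ and $0.79$.

The analytical results closest to ours are of two kinds; see Tanzi [5] for a review of the field.

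- **Local results.** Kaneko [1], Balmforth et al. [6] and Sélley and Tanzi [7] studied the stability of coherent and clustered states. Local stability does not exclude other attractors.
- **Global results.** Jost and Joy [8] gave sufficient conditions based on the largest slope of the map. Jost and Kolwankar [9] located the threshold for tent maps, where it agrees with the linear one.

For $a=3.34$, contraction by the largest slope on the absorbing interval requires $\epsilon>0.70$. No criterion that forces *all* orbits to synchronize can go below $0.572$, because nonsynchronous periodic orbits exist there. We show that the coherent phase ends exactly at $\epsilon=67/142\approx0.471831$. We know of no earlier exact determination of this boundary.

Section II classifies all orbits. Section III locates the transition and treats the transients. Section IV deals with period doubling and shows that the classification cannot extend beyond $a=7/2$. Decimal values not quoted from [4] are evaluations of the formulas given here.

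## II. Phase Diagram

Since $f$ is odd, we can remove the alternation of signs. Put
$$u_t(k)=(-1)^tUX_t(k),\qquad U=\sqrt{\frac{3a}{a-1}},\qquad \phi(u)=\frac{3u-u^3}{2},$$
$$r=\tfrac23(a-1),\qquad \alpha=(1-\epsilon)r,\qquad \gamma=\epsilon r .$$
With $\langle\cdot\rangle$ the average over elements, Eq. (1) becomes
$$u_{t+1}(k)=\alpha\phi(u_t(k))+h_t,\qquad h_t=\gamma\langle\phi(u_t)\rangle . \tag{2}$$
We also write this as $u_{t+1}=G(u_t)=Ag(u_t)$. Here $g=r\phi$ acts on each coordinate, $A=(1-\epsilon)I+\epsilon P$, and $P$ is the orthogonal projection on constant vectors. Fixed points of $G$ are the *symmetric cycles* $X\to-X\to X$ of Eq. (1). A state is *coherent* if all its coordinates agree.

**Theorem 1.** *Suppose that*
$$2<a\le\tfrac72,\qquad (1-\epsilon)(a-1)<\tfrac54 . \tag{3}$$
*Then, for every $N$, every orbit of Eq. (1) either synchronizes or converges to a symmetric cycle.*

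We assume (3) throughout this section. It reads $2/3<r\le5/3$ and $\alpha<5/6$.

Apart from the two coherent corners of $[-U,U]^N$, every orbit enters the invariant cube $[-r,r]^N$. Indeed, after one step $\rho=\max_k|u(k)|<U$. While $\rho>2$, each step multiplies $\rho$ by at most $r(\rho^2-3)/2<1$, and this factor decreases with $\rho$. Once $\rho\le2$ we have $|\phi|\le1$, so the next state lies in $[-r,r]^N$. We therefore work in that cube.

The proof distinguishes two cases. If the mean field stays small, the elements stay where $\phi$ is increasing and the orbit converges. Otherwise the mean field never becomes small again, and it pulls all elements to one side, where they synchronize.

**Lemma 1.** *An orbit that stays in $[-1,1]^N$ converges to a fixed point of $G$.*

*Proof.* We use the Lyapunov function of Marcus and Westervelt [10],
$$V(u)=\sum_k\int_0^{u(k)}s\,g'(s)\,ds-\tfrac12\,g(u)^TAg(u).$$
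Let $u'=G(u)$ and $w=g(u')-g(u)$. Since $g'\ge0$ on $[-1,1]$,
$$V(u')-V(u)=\sum_k\int_{u(k)}^{u'(k)}(s-u'(k))\,g'(s)\,ds-\tfrac12w^TAw\le-\tfrac{1-\epsilon}{2}|w|^2 .$$
Hence $u_{t+1}-u_t\to0$, so the limit set is connected and consists of fixed points. The fixed point equations express each $u(k)^3$ as a linear function of $u$. Their quotient algebra is therefore finite dimensional, and they have finitely many solutions. ∎

For $r>1$ let $J=[\min(1,g(r)),\,r]$. By concavity $g(J)\subset J$, so $J^N$ is invariant under $G$.

**Lemma 2.** *Let $r>1$. If $h_t\ge1/9$ at some time, then the orbit enters $J^N$.*

*Proof.* Let $h=h_t\in[1/9,\gamma]$ and $R=\alpha+h$. The next state has mean $rh/\gamma$, and its coordinates are at most $R$. Average over this state the identity
$$\phi(u)=\tfrac38(4-R^2)u-\tfrac18R^3+\tfrac12(R-u)\left(u+\tfrac R2\right)^2 .$$
This gives
$$h_{t+1}\ge\psi(h):=\tfrac18\left[12rh-3rh(\alpha+h)^2-\gamma(\alpha+h)^3\right].$$
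The function $\psi$ is concave for $h\ge0$, so we check the two ends of $[1/9,\gamma]$. At $h=1/9$ we have $R<1$, and
$$72\left[\psi(\tfrac19)-\tfrac19\right]=(r-1)(12-3R^2-9R^3)+(1-R)\left[(2+R)^2-9R^3\right]\ge0 .$$
At the other end, $\psi(\gamma)=\gamma\phi(r)\ge(r-\frac56)\phi(r)$. This last product is log-concave on $[1,5/3]$, with end values $1/6$ and $25/162$. Both exceed $1/9$. Thus $h_t\ge1/9$ at all later times.

From the next step on, all coordinates exceed $-1$. A coordinate $u\in[-1,0]$ increases in one step by at least
$$\tfrac19+\tfrac56\phi(u)-u=\tfrac19+\tfrac u4-\tfrac{5u^3}{12}\ge\tfrac19-\tfrac1{6\sqrt5}>\tfrac1{30}.$$
A coordinate in $[0,r]$ is sent into $[1/9,r]$. So all coordinates become positive. Afterwards
$$\min_k u_{t+1}(k)\ge\min\{g(\min_k u_t(k)),\,g(r)\}.$$
Since $g(u)\ge ru$ on $[0,1]$, the orbit reaches $J^N$. ∎

On $J$ the coherent motion may be chaotic, and differences between elements may grow for several steps. The next lemma is the main estimate.

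**Lemma 3.** *Let $r>1$. Every orbit in $J^N$ synchronizes exponentially fast, with constants independent of $N$.*

*Proof.* If $r\le4/3$, then $J=[1,r]$ and $\alpha|\phi'|\le35/36$ on $J$, which suffices. Let $r>4/3$, and set
$$y=y_cu,\quad y_c=\tfrac{\sqrt5}{3},\quad p(y)=\tfrac{5y-3y^3}{2},\quad \kappa=\tfrac35\alpha<\tfrac12,\quad \theta=\tfrac35r=1-\eta .$$
Then $0\le\eta<1/5$. In the new variable, $J\subset[0.23,\,1.243\,\theta]$ and $0.23\le p\le1.243$ on $J$.

Let $m=\langle y_t\rangle$ and $q=\langle p(y_t)\rangle$. At time $t$ all elements follow the same map, which sends $J$ into itself:
$$y'=\kappa p(y)+(\theta-\kappa)q .$$
The next mean is $m'=\theta q$, and Jensen's inequality gives $q\le p(m)$.

We measure lengths with a weight $e^W$ that depends on both position and mean. It plays the role of a sub-action in ergodic optimization [11]. Let $W=\max(W_0,W_1,W_2)$, where
$$\begin{aligned}W_0(y,m)&=2.25\,y-0.75\,m-1.5,\\ W_1(y,m)&=-1.2\,y+0.75\,m-0.03,\\ W_2(y,m)&=5.1\,y-0.6\,m-4.92+0.6\,\eta .\end{aligned}$$
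We claim that for every $y\in J$, whether or not an element occupies it,
$$\ln|\kappa p'(y)|+W(y',m')\le W(y,m)-\frac{1-2\kappa}{20}. \tag{4}$$
Since $W$ is bounded on $J^2$, summing (4) bounds the derivative of a composition of $t$ successive maps by $Ce^{-(1-2\kappa)t/20}$ on all of $J$. The mean value theorem then gives the lemma. At $y=y_c$ the derivative vanishes, so we may assume $y\ne y_c$.

*Step 1: reduction to $\kappa=1/2$.* Let $\hat y=\frac12p(y)+(\theta-\frac12)q$, so that $y'=2\kappa\hat y+(1-2\kappa)m'$. We have
$$W(\hat y,m')\ge\tfrac1{23}(8W_0+15W_1)(\hat y,m')\ge0.228\,m'-0.542 .$$
For $0\le m'\le1.243\,\theta$, each $W_j(m',m')$ exceeds the right side by less than $0.95$. Convexity of $W$ therefore gives
$$W(y',m')\le W(\hat y,m')+0.95\,(1-2\kappa).$$
Also $\ln2\kappa\le-(1-2\kappa)$. Put $\ell(y)=\ln(|5-9y^2|/4)$ and $\hat W_j=W_j(\hat y,m')$. It remains to show
$$\ell(y)+\hat W_j\le W(y,m),\qquad j=0,1,2 . \tag{5}$$

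*Step 2: separation of variables.* Using $0.23\le q\le p(m)$,
$$\begin{aligned}\hat W_0&=1.125p(y)+(0.375-1.5\eta)q-1.5\le1.125p(y)+0.375p(m)-1.5,\\ \hat W_1&=-0.6p(y)+(0.15+0.45\eta)q-0.03,\\ \hat W_2&=2.55p(y)+(1.95-4.5\eta)q-4.92+0.6\eta\le2.55p(y)+1.95p(m)-4.92 .\end{aligned}$$
There are six cases of (5), according to $j$ and the side of $y_c$. Five of them reduce to an inequality $E(y)+F(m)\le c$, as listed below. In the fifth we use $0.45\eta q\le0.6\eta$.

| Side | Inequality | $E(y)$ and its bound | $F(m)$ and its bound | $c$ |
|---|---|---|---|---|
| $y>y_c$ | $\ell+\hat W_0\le W_0$ | $\ell+1.125p-2.25y\le-1.125$ | $0.375p+0.75m\le1.125$ | $0$ |
| $y>y_c$ | $\ell+\hat W_2\le W_0$ | $\ell+2.55p-2.25y\le0.398$ | $1.95p+0.75m\le3.003$ | $3.42$ |
| $y<y_c$ | $\ell+\hat W_0\le W_1$ | $\ell+1.125p+1.2y\le1.428$ | $0.375p-0.75m\le0.042$ | $1.47$ |
| $y<y_c$ | $\ell+\hat W_2\le W_1$ | $\ell+2.55p+1.2y\le2.968$ | $1.95p-0.75m\le1.886$ | $4.89$ |
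| $y>y_c$ | $\ell+\hat W_1\le W_2$ | $\ell-0.6p-5.1y\le-5.674$ | $0.15p+0.6m\le0.782$ | $-4.89$ |

Each $F$ has the form $c_1m-c_3m^3$, whose maximum for $m\ge0$ is $\frac23c_1\sqrt{c_1/(3c_3)}$. This gives the fourth column.

In the first four rows $E''\le-(y-y_c)^{-2}\le-1$. Hence $E\le E(y_0)+E'(y_0)^2/2$ for any $y_0\in[0,1.25]$ on the same side of $y_c$. In the first row, $E(1)=-1.125$ and $E'(1)=0$. In the next three rows, respectively,
$$E(0.934)<0.3977,\qquad E(0.475)<1.4272,\qquad E(0.544)<2.9675,$$
and $|E'|<0.02$ at each of these points.

In the fifth row,
$$E'(y)=\frac1{y-y_c}+\frac1{y+y_c}-6.6+2.7y^2$$
is convex, with $0<E'(1.11)<0.01$ and $E'(1.12)<0$. The maximum of $E$ on $(y_c,1.25]$ is therefore attained in $[1.11,1.12]$ or at $1.25$. On the former interval $E\le E(1.11)+10^{-4}<-5.6748$, while $E(1.25)<-5.6743$.

*Step 3: the last case.* For $y<y_c$, the bound $q\le2.5m$ gives
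$$\ell+\hat W_1-W_1\le\left[\ell(y)-0.3y+0.9y^3\right]-(0.375-1.125\eta)\,m .$$
The bracket is decreasing on $[0,y_c)$, because $\ell'\le-3.6y$.

If $\eta\le1/25$, then $y,m\ge0.23$ bounds the right side by $0.066-0.33\times0.23<0$. If $\eta>1/25$, then $r<8/5$ and $g(r)>0.56$, so $y>1/3$. The bracket is then below $-1/15$, and the last term is also negative. This proves (5). ∎

*Proof of Theorem 1.* If $r\le1$, Lemma 1 applies. Let $r>1$. If $|h_t|\ge1/9$ at some time, Lemmas 2 and 3 and the symmetry $u\to-u$ give synchronization. Otherwise $|u_{t+1}(k)|<\frac56+\frac19<1$ for all $t$, and Lemma 1 applies. ∎

The proof also shows that, under (3), **every noncoherent fixed point lies in $(-1,1)^N$**. For $r\le1$ this follows from Eq. (2), since then $|\langle\phi\rangle|<1$.

## III. Phase Transition

We first determine which noncoherent fixed points can attract. The static problem is the one met by Zanette [12] for globally coupled bistable flows. We solve it in the form needed here.

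For a state with $N_+$ elements in an upper cluster and $N_-$ in a lower one, let $\nu=(N_+-N_-)/N$. Put $Q(\tau)=1-6\tau^2-3\tau^4$, and define $\epsilon_c(\nu)$ by
$$|\nu|=\frac{8\tau^3}{Q(\tau)},\qquad \epsilon_c=\frac{2(a-2)}{2(a-1)+(1+3\tau^2)^2/Q(\tau)},\qquad 0\le\tau<\tfrac13 . \tag{6}$$
It decreases strictly with $|\nu|$, starting from
$$\epsilon_*=\epsilon_c(0)=\frac{2a-4}{2a-1}.$$

**Lemma 4.** *Let $2<a\le4$. The multipliers of a fixed point of $G$ are real. A noncoherent fixed point with no multiplier above $1$ has exactly two clusters. Fix the members of the upper and lower clusters. Then:*

- *for $\epsilon>\epsilon_c(\nu)$ there is no such point;*
- *for $\epsilon=\epsilon_c(\nu)$ there is exactly one, and it has the multiplier $1$;*
- *for $\epsilon<\epsilon_c(\nu)$ there is exactly one, and all its multipliers are below $1$.*

*Proof.* With $\Delta=3-2/\alpha$, the fixed point equations are
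$$\tfrac\alpha2\left(u(k)^3-\Delta u(k)\right)=h,\qquad h=\epsilon\langle u\rangle . \tag{7}$$
The Jacobian is $AD$ with $D=\operatorname{diag}g'(u(k))$. It is similar to the symmetric matrix $A^{1/2}DA^{1/2}$. Let $\sigma_k=1-\alpha\phi'(u(k))$, the slope of the cubic in (7). Then
$$(1-\epsilon)(A^{-1}-D)=\operatorname{diag}(\sigma_k)-\epsilon P .$$
No multiplier exceeds $1$ exactly when this matrix is positive semidefinite, that is, when
$$\sigma_k>0\ \text{ for all }k,\qquad \epsilon\langle1/\sigma\rangle\le1 .$$
Equality corresponds to a multiplier $1$.

The first condition allows only the two outer roots of the cubic. Write them as $u_\pm=d(\tau\pm1)$, with $d>0$ and $|\tau|<1/3$. The middle root is $-2d\tau$, so
$$\Delta=d^2(1+3\tau^2),\qquad h=\alpha d^3\tau(1-\tau^2),\qquad \sigma_\pm=\alpha d^2(1\pm3\tau).$$
The equation $h=\epsilon\langle u\rangle$ becomes
$$\nu=S(\tau):=\Lambda\frac{\tau(1-\tau^2)}{1+3\tau^2}-\tau,\qquad \Lambda=\frac{3\alpha-2}{\epsilon}=\frac{2(a-2)}{\epsilon}-2(a-1).$$
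Substitution gives
$$S'(\tau)=\frac{\Lambda Q(\tau)}{(1+3\tau^2)^2}-1,\qquad 1-\epsilon\langle1/\sigma\rangle=\frac{(1+3\tau^2)^2}{\Lambda(1-9\tau^2)}\,S'(\tau).$$
We thus need the solutions of $S=\nu$ with $S'\ge0$.

The function $S$ is odd, and $S'$ decreases with $|\tau|$ from $S'(0)=\Lambda-1$. So there is at most one such solution, and none if $\Lambda<1$. For $\Lambda\ge1$, the maximum of $S$ on $[0,1/3]$ increases strictly with $\Lambda$. It equals $0$ at $\Lambda=1$ and $1$ at $\Lambda=6$. The solution therefore appears when $S=\nu$ and $S'=0$, and it has $S'>0$ for all larger $\Lambda$. These two equations give (6). ∎

At $\epsilon_c$ we use the reduction theorem [13, Ch. 5]. Suppose a smooth family of local diffeomorphisms has a fixed point with a simple multiplier $1$ and all other multipliers inside the unit circle. Then there are local coordinates $(\xi,z)$, of any finite smoothness jointly with the parameter, in which $z$ contracts uniformly to $0$. The scalar $\xi$ evolves independently of $z$, by the map on the centre manifold.

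For equal clusters the critical state is $u_\pm=\pm\sqrt\Delta$. At $\epsilon_*$ its multipliers are $1$, which is simple, and $1-\epsilon_*$. A centre manifold lies in the invariant plane $u_\pm=s\pm d$, where
$$s'=\tfrac r2\,s\,(3-s^2-3d^2),\qquad d'=\tfrac\alpha2\,d\,(3-3s^2-d^2). \tag{8}$$
Let $\delta=3/(1-\epsilon)-(2a-1)$, which vanishes at $\epsilon_*$. Invariance of the manifold gives $d^2=\Delta-3s^2+O(|\delta|s^2+|s|^3)$. The reduced map is therefore
$$\xi'=\xi+(\delta\xi+4r\xi^3)\left(1+O(|\delta|+|\xi|)\right). \tag{9}$$

We can now prove the main result.

**Theorem 2.** *Let $2<a<7/2$.*

1. *For even $N$, almost every initial condition synchronizes if and only if*
$$\epsilon\ge\frac{2a-4}{2a-1}.$$
*This condition is also sufficient for odd $N$.*
2. *For any $N\ge2$, every initial condition synchronizes if and only if $\epsilon\ge(a-2)/(a-1)$.*
3. *Assume (3), and let $\epsilon$ differ from the finitely many values $\epsilon_c(\nu)$. Each division of the elements into two clusters with $\epsilon<\epsilon_c(\nu)$ carries exactly one attracting symmetric cycle. Almost every orbit synchronizes or converges to one of these cycles.*

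*Proof.* If $\epsilon\ge\epsilon_*$, then $(1-\epsilon)(a-1)\le3(a-1)/(2a-1)<5/4$, so (3) holds.

*Part 3.* Under (3), noncoherent fixed points lie in $(-1,1)^N$. There $D$ is positive definite, so all their multipliers are positive.

Suppose one multiplier exceeds $1$. By the centre-stable manifold theorem [14, Thm. III.7], the orbits that remain near the point lie in a submanifold of positive codimension. Preimages of null sets under $G$ are null, because the Jacobian determinant is a nonzero polynomial. Hence the point attracts only a null set. This is the usual argument for the avoidance of saddles [15].

There are finitely many fixed points. Theorem 1 and Lemma 4 now give part 3.

*Part 1, sufficiency.* For $\epsilon>\epsilon_*$ this follows from part 3. At $\epsilon=\epsilon_*$ only the states with equal clusters remain to be considered. By (9) with $\delta=0$, an orbit converging to one of them must eventually lie in the hypersurface $\xi=0$. These states also attract only null sets.

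*Part 1, necessity.* Let $N$ be even and $\epsilon<\epsilon_*$. The state $u_\pm=\pm\sqrt\Delta$ with equal clusters has multipliers
$$\lambda=\frac3{1-\epsilon}-2(a-1)<1\qquad\text{and}\qquad(1-\epsilon)\lambda .$$
If $\lambda>-1$, it attracts an open set.

If $\lambda\le-1$, then $a>3$ and $\epsilon<1/4$. Put $\zeta=\frac16+\epsilon$. Let $\Omega$ be the open set on which half of the coordinates lie in the interval
$$I_\zeta=\{u>0:\phi(u)>\zeta\}$$
and the other half lie in $-I_\zeta$. On $\Omega$ we have $|\langle\phi\rangle|\le(1-\zeta)/2$. Each positive coordinate is therefore sent into
$$\left[r\left(\zeta-\epsilon\tfrac{1+\zeta}2\right),\ r\left(1-\epsilon\tfrac{1+\zeta}2\right)\right]\subset\left[\tfrac34\zeta,\ \tfrac53\left(1-\tfrac\epsilon2\right)\right].$$
The inclusion uses $4/3<r<5/3$, $\epsilon\le3\zeta/5$ and $\zeta\le5/12$.

At the left end, $\phi(3\zeta/4)>\zeta$. At the right end, $\phi-\zeta$ is concave in $\epsilon$. It is positive at $\epsilon=0$ and at $\epsilon=1/4$, since $\phi(5/3)=5/27>1/6$ and $\phi(35/24)>5/12$. So the image lies in $I_\zeta$. The negative coordinates behave symmetrically. Thus $\Omega$ is invariant, and no orbit in it synchronizes.

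*Part 2.* The stated condition is $\Delta\le0$, and it implies (3). The cubic in (7) is then injective, so all fixed points are coherent and Theorem 1 gives synchronization. If $\Delta>0$, then $(\sqrt\Delta,-\sqrt\Delta,0,\dots,0)$ is a noncoherent fixed point. ∎

We turn to the metastable transient above $\epsilon_c(\nu)$. By symmetry we take $\nu\ge0$. On the plane of the two clusters, the critical state has multipliers $1$ and
$$\mu=\frac{(1-\sigma_+)(1-\sigma_-)}{1-\epsilon_c}.$$
Let $v$ be the vector with entries $v_k=\epsilon_c/\sigma_k$, so that $\langle v\rangle=1$. At the critical state define
$$B_1=\frac{\langle u\rangle-\langle uv\rangle}{(1-\epsilon_c)(\langle v^2\rangle-\epsilon_c)},\qquad B_2=-\frac{3\alpha\langle uv^3\rangle}{2(\langle v^2\rangle-\epsilon_c)} .$$

**Theorem 3.** *Let $2<a\le4$ and $0<|\mu|<1$; the latter always holds when $\nu=0$. Let $T$ be the exit time from a small box $|\xi|,|z|<\rho$ around the critical state, with $\xi$ oriented along $v$. Let $\epsilon\downarrow\epsilon_c(\nu)$.*

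1. *If $\nu>0$, then $B_1,B_2>0$. For initial conditions with $\xi>0$ the time $T$ stays bounded. For those with $\xi<0$,*
$$T\sim\frac{\pi}{\sqrt{B_1B_2(\epsilon-\epsilon_c)}} . \tag{10}$$
2. *If $\nu=0$, then $T$ stays bounded for every initial condition with $\xi\ne0$. Its mean over the box lies between two positive multiples of $(\epsilon-\epsilon_*)^{-1/2}$.*

*Proof.* The multipliers transverse to the plane are $1-\sigma_\pm<1$. Since $\mu>-1$, the matrix
$$(1-\epsilon)(A^{-1}+D)=\operatorname{diag}(2-\sigma_k)-\epsilon P \tag{11}$$
is positive definite on the plane, and so $\sigma_\pm<2$. Since $\mu\ne0$, the Jacobian is invertible. The reduction theorem thus applies.

Let $\nu>0$. The right and left eigenvectors for the multiplier $1$ have entries $v_k$ and $v_k-\epsilon_c$. Also
$$\partial_\epsilon G=-\frac{u-\langle u\rangle}{1-\epsilon},\qquad \tfrac12G''(v,v)=-\tfrac32\,r\,A(uv^2).$$
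Put $\omega=\epsilon-\epsilon_c$. Projection with the left eigenvector gives
$$\xi'=\xi+B_1\omega+B_2\xi^2+O(\omega^2+\omega|\xi|+|\xi|^3).$$

The denominators of $B_1$ and $B_2$ are positive because $\langle v^2\rangle\ge1$. We have $B_1>0$ because $u_+>u_-$ and $v_+<v_-$. By (6), $1\pm\nu=(1\mp\tau)^3(1\pm3\tau)/Q$. Hence $\langle uv^3\rangle$ is a positive multiple of
$$\frac{(1-\tau)^2}{(1+3\tau)^2}-\frac{(1+\tau)^2}{(1-3\tau)^2}<0,$$
and $B_2>0$.

The rest is the channel estimate of Pomeau and Manneville [16]. The increment of $\xi$ is $(B_1\omega+B_2\xi^2)(1+O(\omega+|\xi|))$. Crossing $[-\rho',\rho']$ therefore takes
$$\left(1+O(\rho'+\omega)\right)\int_{-\rho'}^{\rho'}\frac{d\xi}{B_1\omega+B_2\xi^2}+O(1)$$
steps, and the time spent outside this interval is bounded. Letting $\omega\to0$ and then $\rho'\to0$ proves part 1.

For $\nu=0$, Eq. (9) shows in the same way that $T$ is comparable to $1+\int_{|\xi_0|}^\rho d\xi/(\delta\xi+4r\xi^3)$. This is bounded for fixed $\xi_0\ne0$. By Fubini's theorem its mean is comparable to $\int_0^\rho d\xi/(\delta+4r\xi^2)$, which is of order $\delta^{-1/2}$. ∎

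The next table compares Eq. (6) with the measurements of [4]. Here $a=3.34$, $N=256$, and $N_1$ is read as the size of one cluster.

| $N_1$ | $\tau$ | $\epsilon_c$ from (6) | $\epsilon_c$ in [4] | $\mu$ |
|---|---|---|---|---|
| 128 | 0 | 0.471831 | 0.471829 | 0.53 |
| 95 | 0.263625 | 0.369713 | 0.3697115 | −0.54 |
| 64 | 0.300448 | 0.318987 | 0.3198161 | −1.03 |

Theorem 3 applies to the first two rows, so the exponents $0.79$ and $0.61$ fitted there are not the asymptotic ones. For $N_1=95$, Eq. (10) reads $T\sim3.46\,x^{-1/2}$ with $x=(\epsilon-\epsilon_c)/\epsilon_c$. Writing this as $x^{-\beta}$, without a prefactor, gives an apparent $\beta=\frac12+1.24/|\ln x|$. At $x=10^{-5}$ this is $0.61$.

## IV. Inverse Period Doubling Bifurcation

By (11), all multipliers of a two-cluster fixed point exceed $-1$ exactly when
$$\sigma_\pm<2,\qquad \frac\epsilon2\left(\frac{1+\nu}{2-\sigma_+}+\frac{1-\nu}{2-\sigma_-}\right)<1 .$$
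With the parametrization in Lemma 4, equality in the second condition gives the curve on which a multiplier of $G$ reaches $-1$. For Eq. (1), this is where the symmetric cycle becomes unstable to asymmetric perturbations of period two. For equal clusters and $a>3$ it lies at
$$\epsilon_{\rm bif}=\frac{2a-6}{2a-3}.$$

In the last row of the table $\mu<-1$, so the symmetric cycle is already unstable when it disappears. It cannot be the attractor whose destruction was measured in [4], and Theorem 3 makes no claim about that row.

A period doubling also explains the bound on $a$ in Theorem 1. Let $N$ be even and $(1-\epsilon)(2a-5)>1$. Then Eq. (8) has the cycle $(s,d)\to(s,-d)$ with
$$s^2=\frac1{4r}\left(2a-1+\frac3{1-\epsilon}\right),\qquad d^2=\frac1{4r}\left(2a-5-\frac1{1-\epsilon}\right).$$
This orbit does not synchronize and is not a fixed point of $G$. For $a>7/2$ we have $(a-1)/(2a-5)<5/4$, so the cycle exists for some couplings that satisfy the second inequality in (3). Hence **Theorem 1 fails for every $a\in(7/2,4]$**.

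## V. Concluding Remarks

For $2<a<7/2$ and every even $N$, the coherent phase of Eq. (1) is exactly the region $\epsilon\ge(2a-4)/(2a-1)$. Its boundary does not depend on $N$ or on the periodic windows of the local map. It is set by a subcritical pitchfork of the state with two equal clusters. From this boundary up to $\epsilon=(a-2)/(a-1)$, orbits that do not synchronize exist but form a null set.

The partition fixes the critical coupling (6) and the prefactor in (10). Whenever Theorem 3 applies, it does not affect the exponent.

Two questions remain open. For odd $N$, Theorem 2 identifies the boundary $\epsilon_c(1/N)$ only within the region (3). For $a>7/2$, further noncoherent orbits appear, and we have not determined whether they can attract sets of positive measure above $\epsilon_*$.
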